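\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{demo}{\noindent{\em Proof:}\ }{\hfill$\Box$\bigskip}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\M}{{\cal M}}

\title{On the Hamiltonicity of perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamiltonicity problem for 1-perfect codes, i.e. whether the
codewords can be listed cyclically so that consecutive codewords are
at the minimum distance three, is solved. Such lists were known for
linear codes and for specially constructed nonlinear codes. It is
proved that they exist for every 1-perfect code with more than two
codewords, of any length and over any alphabet.

No algebraic structure is assumed. A system of 4-cycles present in the
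minimum distance graph of every 1-perfect code is described, and lower
bounds for the edge cuts of some subgraphs are obtained. These are
used to build a 2-factor whose cycles can be glued into a single one.
\end{abstract}

\section{Introduction and basic definitions}

Let $\Sigma=\{0,1,\ldots,q-1\}$ be an alphabet with $q\geq2$ symbols,
where $q$ need not be a prime power. For $x,y\in\Sigma^n$, we write
$d(x,y)$ for their \textit{Hamming distance}. The \textit{Hamming
graph} on $\Sigma^n$ joins the words at distance one. A code
$C\subseteq\Sigma^n$ is \textit{1-perfect} (briefly, \textit{perfect})
if the balls of radius one around its codewords partition $\Sigma^n$.
Distinct codewords are then at distance at least three.

The \textit{minimum distance graph} $G(C)$ of a code $C$ has the
codewords as vertices, two of them being adjacent when their distance
is the minimum distance of $C$. The code is \textit{Hamiltonian} if
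$G(C)$ has a Hamiltonian cycle. Such a cycle is a cyclic Gray code for
$C$, in which every step changes as few coordinates as possible.

\medskip
The Hamiltonicity of perfect codes was studied by Romanov. In
\cite{Rom09} he constructed Hamiltonian cycles for the binary Hamming
codes and for some nonlinear binary perfect codes of each admissible
length $n\geq15$. He obtained Hamiltonian nonlinear perfect codes over
all finite fields in \cite{Rom12}, and binary perfect codes with many
edge-disjoint Hamiltonian cycles in \cite{Rom17}. These results concern
codes given by particular constructions, and they leave open whether
\textit{every} perfect code is Hamiltonian. There are doubly
exponentially many perfect codes \cite{Vas62} and no general
description of them is known, so an answer has to come from the
definition alone. It is known that $G(C)$ determines a binary perfect
code up to equivalence \cite{MOPS09}. Here we prove that every perfect
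code with more than two codewords is Hamiltonian
(Theorem~\ref{main}).

\medskip
The rest of this section recalls the possible parameters of perfect
codes, deals with the shortest ones and states the theorems from graph
theory that we need. Section~\ref{structure} describes the 4-cycles
and the expansion properties shared by all the graphs $G(C)$.
Section~\ref{nonbinary} solves the problem for $q\geq3$, using
triangles of $G(C)$. Section~\ref{binary} solves it for $q=2$, where
$G(C)$ is bipartite and another argument is required.

\subsection{Parameters of perfect codes}

Throughout, $C\subseteq\Sigma^n$ is a perfect code with more than two
codewords, $G=G(C)$, and
$$r=q-1,\qquad N=1+nr,\qquad \kappa=N/q.$$
Thus $|C|=q^n/N$. The adjacency matrix $A$ of the Hamming graph on
$\Sigma^n$ has eigenspaces $E_0,\ldots,E_n$, with eigenvalue $nr-qi$
on $E_i$. The space $E_0+\cdots+E_j$ is spanned by the functions which
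depend on at most $j$ coordinates. The following fact is classical.

\begin{prop}\cite{Del73}\label{strength}
The number $\kappa$ is an integer. If a real function $h$ on
$\Sigma^n$ depends on fewer than $\kappa$ coordinates, then
$\sum_{x\in C}h(x)=\frac1N\sum_{x\in\Sigma^n}h(x)$.
\end{prop}

\begin{demo}
Since $(I+A){\bf 1}_C={\bf 1}$, the function
${\bf 1}_C-\frac1N{\bf 1}$ is an eigenfunction with eigenvalue
$-1=nr-q\kappa$. So it lies in $E_\kappa$ and is orthogonal to $h$.
\end{demo}

It follows that $n=1+qi$ and $\kappa=1+ri$ for some integer $i\geq1$.

\begin{prop}\label{short}
If $n=q+1$, or if $q=2$ and $n=7$, then $C$ is Hamiltonian.
\end{prop}

\begin{demo}
Let $n=q+1$. Then $|C|=q^{n-2}$, and $q\geq3$ because $|C|>2$.
Deleting two coordinates maps $C$ bijectively onto $\Sigma^{n-2}$, and
codewords with adjacent images are at distance three. Hence $G$ has
the Hamming graph on $\Sigma^{n-2}$, which is Hamiltonian, as a
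spanning subgraph. A binary perfect code of length 7 is a translate of
a Hamming code, which has a basis of four words of weight three (see
\cite{MS77}). In this case the 4-cube is a spanning subgraph of $G$.
\end{demo}

Taking into account that $N$ divides $q^n$, the remaining parameters
are those of the following table, where $\ell=n-2$ and $D=\ell r$.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$q$ & $n$ & $\kappa$ & $D$\\
\hline
$2$ & $15$ & $8$ & $13$\\
$2$ & $\geq31$ & $\geq16$ & $\geq29$\\
$3$ & $\geq13$ & $\geq9$ & $\geq22$\\
$4$ & $\geq21$ & $\geq16$ & $\geq57$\\
$\geq5$ & $\geq2q+1$ & $\geq9$ & $\geq36$\\
\hline
\end{tabular}
\end{center}

\noindent From Section~\ref{structure} on, and until
Theorem~\ref{main}, we assume that the parameters of $C$ are in this
table.

\subsection{Matchings, paths and cycles}

Graphs are simple unless they are called multigraphs. For a set $U$ of
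vertices of a graph $H$, let $e_H(U)$ be the number of edges with both
ends in $U$ and $\partial_H(U)$ the number of edges with exactly one
end in $U$. A \textit{fractional matching} is a nonnegative function
$w$ on the edges whose sum at each vertex is at most one. We put
$w(X)=\sum_{e\in X}w(e)$. Logarithms are to base two.

\begin{theo}\cite{AB06,ABM05}\label{AB}
Let $H$ be a graph with edge set $E$, let $w$ be a fractional matching
of $H$, let $\M$ be a matroid on $E$ with rank function $\rk$, and let
$k\geq0$ be an integer. If
\begin{equation}\label{ABcond}
\rk(E\setminus X)+w(X)/2\geq k\quad\mbox{for all }X\subseteq E,
\end{equation}
then $H$ has a matching with $k$ edges which is independent in $\M$.
\end{theo}

This statement combines two published theorems. Let $\eta(X)$ be the
least $i\geq0$ such that the simplicial complex of matchings contained
in $X$ has nonzero reduced real homology in dimension $i-1$, and let
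$\eta(X)=\infty$ if there is no such $i$. The theorem of Aharoni and
Berger \cite{AB06} (see also \cite[Theorem~5.1]{Wdo25}) gives the
required matching whenever $\rk(E\setminus X)+\eta(X)\geq k$ for all
$X$. By Aharoni, Berger and Meshulam \cite{ABM05}, $\eta(X)$ is at
least the fractional width of $X$. This is the minimum of
$\sum_{e\in X}a(e)$ over the nonnegative functions $a$ with
$\sum_{e\in X}a(e)|e\cap f|\geq1$ for all $f\in X$. Multiplying these
inequalities by $w(f)$ and adding them, we get $\eta(X)\geq w(X)/2$.
An earlier application of \cite{AB06} to forests and matchings can be
found in \cite{KMR11}.

\begin{theo}\cite{Gal61}\label{Gallai}
Let $B$ be a set of vertices of a graph $H$. The maximum number of
vertex-disjoint paths, each joining two distinct vertices of $B$, is
$$\min_{X\subseteq V(H)}\Big(|X|+\sum_Q\lfloor|Q\cap B|/2\rfloor\Big),$$
where $Q$ runs over the components of $H-X$.
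\end{theo}

The next theorem is due to Kir\'aly, after work of Hartvigsen. We use
the form given by Frank.

\begin{theo}\cite{Fra03}\label{squarefree}
In a bipartite graph $H$, the maximum number of edges of a subgraph
with maximum degree at most two and without 4-cycles is
$$\min_{X\subseteq V(H)}\big(2|X|+e_H(V(H)\setminus X)-c_4(X)\big),$$
where $c_4(X)$ is the number of components of $H-X$ which are
4-cycles.
\end{theo}

A \textit{2-factor} is a spanning subgraph in which all degrees are
two. A \textit{switch} of a 2-factor $F$ is a pair $\{xx',yy'\}$ of
edges of $F$ such that $xx'y'y$ is a 4-cycle of the graph. We say that
it links the cycles of $F$ containing its two edges. The following way
of gluing cycles is standard in the theory of Gray codes (see
\cite{Mut23}).

\begin{lemm}\label{glue}
Suppose that a graph has a 2-factor $F$ and a family of pairwise
edge-disjoint switches which link the cycles of $F$ into a connected
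multigraph. Then the graph is Hamiltonian.
\end{lemm}

\begin{demo}
If $F$ has more than one cycle, take a switch $\{xx',yy'\}$ of the
family which links two different cycles, and replace $xx',yy'$ by
$xy,x'y'$. The two cycles become one. The other switches still satisfy
the hypothesis, so we can repeat this step.
\end{demo}

\section{Minimum distance graphs of perfect codes}\label{structure}

In this section the alphabet is arbitrary. The \textit{label} of a
word $x$ is the pair formed by its last two symbols, and
$x^*\in\Sigma^\ell$ is the word formed by the other ones. For
$L\in\Sigma^2$, let $C_L$ be the set of codewords with label $L$ and
let $G_L$ be the subgraph of $G$ induced by $C_L$. By
Proposition~\ref{strength}, every $C_L$ has $T=q^\ell/N$ elements. Put
$$\Delta=\frac{r^2(n-3)(n-4)}6=\frac{(D-r)(D-2r)}6,\qquad
\delta=\frac{(n-3)r}2.$$

\begin{lemm}\label{local}
Let $x\in C$, let $i\neq j$ be coordinates, and let $\alpha\neq x_i$
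and $\beta\neq x_j$ be symbols. In $G$, the codeword $x$ has exactly
one neighbour $y$ with $y_i=\alpha$ and $y_j=\beta$, and exactly
$(n-1)r/2$ neighbours $y$ with $y_i=\alpha$. Every graph $G_L$ is
regular of degree $\Delta$.
\end{lemm}

\begin{demo}
Let $z$ be obtained from $x$ by writing $\alpha,\beta$ in the
coordinates $i,j$. Then $z\notin C$, and the neighbours in the first
claim are exactly the codewords at distance one from $z$. There is one
such codeword. When $(j,\beta)$ runs over its $(n-1)r$ values, each
neighbour with $y_i=\alpha$ appears twice, which gives the second
claim.

Hence $x$ has $n(n-1)r^2/6$ neighbours. Of these, $(n-1)r^2/2$ differ
from $x$ in a given coordinate, and $r^2$ in two given coordinates.
The degree of $G_L$ is therefore
$n(n-1)r^2/6-(n-1)r^2+r^2=\Delta$.
\end{demo}

Two labels $L,L'$ are \textit{opposite} if they differ in both
symbols. By Lemma~\ref{local}, each $x\in C_L$ then has a unique
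neighbour $x'\in C_{L'}$, called its \textit{partner}. The map
$x\mapsto x'$ is a bijection and $d(x^*,x'^*)=1$. We define a digraph
on $C_L$, depending on $L'$, by
$$x\rightarrow y\quad\mbox{if and only if}\quad d(x'^*,y^*)=2.$$

\begin{prop}\label{squares}
Let $L,L'$ be opposite labels. If $x\rightarrow y$, then $xx'y'y$ is a
4-cycle of $G$. All the outdegrees and indegrees of the digraph lie
between $\delta-r+1$ and $\delta$.
\end{prop}

\begin{demo}
If $x\rightarrow y$, then $x\neq y$, so $x'\neq y'$. The triangle
inequality gives $d(x,y)\leq3$ and $d(x',y')\leq3$. Hence both
distances are three.

Let $c$ be the coordinate in which $x^*$ and $x'^*$ differ. The
outneighbours of $x$ are its neighbours $y$ in $G$ with $y_c=x'_c$ and
with label $L$. Among the $(n-1)r/2$ neighbours with $y_c=x'_c$,
exactly $r$ differ from $x$ in the coordinate $n-1$, and exactly $r$
in the coordinate $n$. The neighbour $x'$ differs in both. So the
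number of those with another label is between $r$ and $2r-1$, which
gives the bounds for the outdegrees. Finally, $x\rightarrow y$ if and
only if $y'\rightarrow x'$ in the digraph defined by the pair $L',L$.
This gives the bounds for the indegrees.
\end{demo}

Now we show that the graphs $G_L$ have no small cuts. The proof is a
polynomial argument of the kind introduced by Delsarte \cite{Del73}.

\begin{prop}\label{gap}
Put $g=4$ if $q=2$ and $n=15$, and $g=9$ otherwise. For every label
$L$ and every $U\subseteq C_L$,
$$\partial_{G_L}(U)\geq g\,|U|\,(1-|U|/T).$$
\end{prop}

\begin{demo}
Identify $C_L$ with $Z=\{x^*:x\in C_L\}\subseteq\Sigma^\ell$. Let $f$
be a real function on $\Sigma^\ell$ which vanishes outside $Z$ and
satisfies $\sum f=0$ and $\sum f^2=1$. Let $\lambda=\sum f(x)f(y)$,
where the sum is over the ordered pairs of adjacent vertices of $G_L$.
It is enough to prove that $\Delta-\lambda\geq g$. Indeed,
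$\Delta-\lambda$ is the sum of $(f(x)-f(y))^2$ over the edges of
$G_L$, and we can take $f$ proportional to ${\bf 1}_U-|U|/T$ on $Z$.

In this proof, $A$ and $E_i$ refer to the Hamming graph on
$\Sigma^\ell$, whose eigenvalues are $\theta_i=D-qi$. Let $p_i$ be the
squared norm of the projection of $f$ onto $E_i$. Then $p_0=0$ and
$\sum p_i=1$. Counting the walks of length one, two and three between
words of $Z$, we obtain
\begin{equation}\label{moments}
\sum p_i\theta_i=0,\qquad \sum p_i\theta_i^2=D,\qquad
\sum p_i\theta_i^3=D(q-2)+6\lambda.
\end{equation}

Put $j=\lfloor(\kappa-3)/2\rfloor$ and let $h$ be the projection of
$f$ onto $E_0+\cdots+E_j$. The function $h^2$ is a sum of functions of
at most $2j$ coordinates, and $2j+2<\kappa$. Applying
Proposition~\ref{strength} to their products with the indicator of the
label $L$, we get $\sum_{z\in Z}h(z)^2=\|h\|^2/N$. By the
Cauchy--Schwarz inequality,
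$\|h\|^2=\langle f,h\rangle\leq\|h\|/\sqrt N$. Therefore
\begin{equation}\label{lowlevels}
p_1+\cdots+p_j\leq1/N.
\end{equation}

Consider the polynomial $\Phi(\theta)=(\theta_{j+1}-\theta)(\theta+1)^2$.
For $i>j$ we have $\Phi(\theta_i)\geq0$. For $1\leq i\leq j$ we have
$0\leq\theta_i+1\leq D-r$, so $\Phi(\theta_i)\geq-qj(D-r)^2$. From
(\ref{moments}) and (\ref{lowlevels}),
$$\theta_{j+1}(D+1)-qD-6\lambda=\sum p_i\Phi(\theta_i)
\geq-\frac{qj(D-r)^2}N.$$
Since $N=q\kappa=D+2r+1$, this can be written as
\begin{equation}\label{gapformula}
6(\Delta-\lambda)\geq(1-r)D+2r^2+q
+\frac j\kappa\big((4r+2)D+2r+1-r^2\big).
\end{equation}

If $q=2$ and $n=15$, then $j/\kappa=1/4$ and the right side of
(\ref{gapformula}) is $24$. In the other cases $\kappa\geq9$, so
$j/\kappa\geq3/10$, and the right side is at least
$$\frac{(16+2r)D+17r^2+16r+13}{10}.$$
This exceeds $54$ both for $r=1$, $D\geq29$ and for $r\geq2$,
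$D\geq22$.
\end{demo}

\begin{ex}
For a binary perfect code of length $15$, each $G_L$ has $T=512$
vertices and degree $\Delta=22$, and $\delta=6$. For a ternary perfect
code of length $13$ we have $T=6561$, $\Delta=60$ and $\delta=10$.
\end{ex}

\section{Hamiltonicity of nonbinary perfect codes}\label{nonbinary}

In this section $q\geq3$, so $n\geq11$ and $\Delta\geq37$. We will
cover $C\setminus C_{00}$ by paths and connect them through codewords
of $C_{00}$. Each codeword of $C_{00}$ which is not needed for this
purpose will be inserted by means of a triangle. This is a simple form
of the absorbing method (see \cite{RRS06}).

\begin{lemm}\label{cuts}
Let $U\subseteq C_L$ and $1\leq|U|\leq T/2$. Then
$\partial_{G_L}(U)\geq\Delta$. If moreover $|U|\geq5$, then
$\partial_{G_L}(U)\geq4\Delta$.
\end{lemm}

\begin{demo}
Put $u=|U|$. We have $\partial_{G_L}(U)\geq u(\Delta-u+1)$. This is at
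least $\Delta$ for $u\leq4$, and at least $5(\Delta-4)\geq4\Delta$ for
$5\leq u\leq\Delta-4$. For $u\geq\Delta-3$, Proposition~\ref{gap}
gives $\partial_{G_L}(U)\geq9(\Delta-3)/2\geq4\Delta$.
\end{demo}

\begin{lemm}\label{pairing}
Every set $B\subseteq C_{00}$ of even size is the set of ends of
$|B|/2$ vertex-disjoint paths of $G_{00}$.
\end{lemm}

\begin{demo}
We show that the expression in Theorem~\ref{Gallai} is always at least
$|B|/2$. For $X=\emptyset$ this holds because $G_{00}$ is connected,
by Lemma~\ref{cuts}. Let $X\neq\emptyset$. By the same lemma, each
component of $G_{00}-X$ sends at least $\Delta$ edges to $X$, so there
are at most $|X|$ components. The expression is then at least
$|X|+(|B\setminus X|-|X|)/2\geq|B|/2$.
\end{demo}

\begin{lemm}\label{labels}
The labels different from $00$ can be ordered as $L_1,\ldots,L_{q^2-1}$
so that $L_1=12$, $L_{q^2-1}=11$, and consecutive labels are opposite.
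\end{lemm}

\begin{demo}
For $q=3$, take $12,21,02,10,22,01,20,11$. For $q\geq4$, the graph of
opposite labels has $v=q^2-1$ vertices and minimum degree
$(q-1)^2-1\geq(v+1)/2$. By Ore's theorem \cite{Ore63}, any two
vertices of a graph with this minimum degree are the ends of a
Hamiltonian path.
\end{demo}

\begin{theo}\label{qary}
If $q\geq3$, then $C$ is Hamiltonian.
\end{theo}

\begin{demo}
Start at a codeword of $C_{12}$ and go repeatedly to the partner with
the next label in the order of Lemma~\ref{labels}. We get $T$ disjoint
paths from $C_{12}$ to $C_{11}$ which cover $C\setminus C_{00}$. We
call them \textit{segments}.

For $1\leq i\leq q^2-2$, let $P_i$ be the underlying graph of the
digraph defined by the pair $L_i,L_{i+1}$. Let $H$ be the disjoint
union of copies of $P_1,\ldots,P_{q^2-2}$ and $G_{12}$, and let $E$ be
its edge set. Each of these graphs has exactly one vertex on each
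segment. Give weight $1/\Delta$ to the edges of $G_{12}$, and weight
$a/(2\delta)$ to an edge of $P_i$ which comes from $a\in\{1,2\}$ arcs.
By Proposition~\ref{squares}, this defines a fractional matching $w$
of $H$. Identifying the vertices which lie on the same segment, we get
a multigraph $\bar H$ with $T$ vertices and edge set $E$.

We claim that every cut of $\bar H$ has weight at least $4$. Consider
a set of $u$ segments, where $1\leq u\leq T/2$. If $u\geq5$, the edges
of $G_{12}$ are enough, by Lemma~\ref{cuts}. Let $u\leq4$ and put
$\delta_0=\delta-r+1\geq7$. In each of the $q^2-2\geq7$ digraphs, at
least $u(\delta_0-u+1)\geq\delta_0$ arcs leave the set, and at least
$\delta_0$ arcs enter it. So the cut has weight at least
$$7\,\frac{\delta_0}{\delta}\geq7\,\frac{n-5}{n-3}>4.$$

Let $\M$ be the graphic matroid of $\bar H$, and let $X\subseteq E$.
If $\bar H-X$ has $c$ components, then $\rk(E\setminus X)=T-c$. When
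$c\geq2$, the claim gives $w(X)\geq2c$. Hence (\ref{ABcond}) holds
with $k=T-1$, and some matching of $H$ is a spanning tree of $\bar H$.
Let $R$ be the part of this matching which lies in $G_{12}$, and let
$\Pi$ be the rest.

For $x\in C_{00}$, let $x^-\in C_{11}$ and $x^+\in C_{12}$ be its
partners. Their labels are at distance one, and their first $\ell$
coordinates form words at distance one from $x^*$. So $d(x^-,x^+)=3$
and $x^-xx^+$ is a triangle of $G$. Let $B$ be the set of
$x\in C_{00}$ such that $x^+$ is an end of an edge of $R$. Then
$|B|=2|R|$. Take the paths given by Lemma~\ref{pairing} for $B$. Let
$F$ consist of the segments, these paths, the edges of $R$ and, for
each $x\in C_{00}$,
$$\left\{\begin{array}{ll}
\mbox{the edge }x^-x & \mbox{if }x\in B,\\
\mbox{the edge }x^-x^+ & \mbox{if $x$ is an inner vertex of one of the paths,}\\
\mbox{the edges }x^-x,\ xx^+ & \mbox{if $x$ is on none of the paths.}
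\end{array}\right.$$
In each case $x^-$, $x$ and $x^+$ have degree two, so $F$ is a
2-factor of $G$.

Every cycle of $F$ contains a segment, because $F$ has no cycle inside
$C_{00}$. Two segments joined by an edge of $R$ lie on the same cycle.
By Proposition~\ref{squares}, an edge $xy\in\Pi$ of $P_i$ gives a
switch $\{xx',yy'\}$ between the segments through $x$ and $y$. These
switches are edge-disjoint because $\Pi$ is a matching of $H$. Since
$R\cup\Pi$ is a spanning tree of $\bar H$, Lemma~\ref{glue} applies.
\end{demo}

\section{Hamiltonicity of binary perfect codes}\label{binary}

In this section $q=2$, so $\delta=(n-3)/2$ and
$T=2^{2\delta+1}/(n+1)$. A codeword is \textit{even} or \textit{odd}
according to its weight. Adjacent codewords have different parity, so
there are no triangles and the previous construction is not available.
Instead, we will first use switches to join segments into a small
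number of clusters, and then connect the clusters by a suitable
perfect matching of $G_{10}$.

\subsection{Cells and clusters}

Each label $L$ has exactly one opposite label. Let $P_L$ be the graph
on $C_L$ whose edges are the pairs $xy$ with $x$ even and
$x\rightarrow y$. By Proposition~\ref{squares}, it is a
$\delta$-regular bipartite subgraph of $G_L$.

The second claim of the next lemma is the edge-isoperimetric
inequality for the cube \cite{Har64}, and its usual inductive proof
also gives the first one.

\begin{lemm}\label{iso}
Every nonempty set $U\subseteq C_L$ satisfies
$e_{P_L}(U)\leq\frac12|U|\log|U|$, that is,
$$\partial_{P_L}(U)\geq|U|(\delta-\log|U|).$$
Likewise, every nonempty set $U\subseteq\Sigma^\ell$ spans at most
$\frac12|U|\log|U|$ edges of the Hamming graph.
\end{lemm}

\begin{demo}
Define $\varphi:C_L\to\Sigma^\ell$ by $\varphi(x)=x'^*$ if $x$ is even
and $\varphi(x)=x^*$ if $x$ is odd. The ends of an edge of $P_L$ have
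images at distance two, while distinct vertices of the same parity
have images at distance at least three. Hence, for each coordinate
$i$, the edges whose ends have images differing in the coordinate $i$
form a matching. For the Hamming graph, the identity map has this last
property too.

We use induction on $|U|$. If $U$ spans an edge, choose a coordinate
in which the images of its ends differ. It splits $U$ into two parts,
of sizes $1\leq a\leq b$, with at most $a$ edges between them. So $U$
spans at most
$$\textstyle\frac12a\log a+\frac12b\log b+a\leq\frac12(a+b)\log(a+b)$$
edges. The last inequality holds because the binary entropy of $p$ is
at least $2p$ for $p\leq1/2$.
\end{demo}

\begin{lemm}\label{factor}
The graph $P_{00}$ has a 2-factor in which all cycles have length at
least six.
\end{lemm}

\begin{demo}
Let $X\subseteq C_{00}$. A component of $P_{00}-X$ which is a tree with
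$v$ vertices sends $\delta v-2(v-1)\geq\delta$ edges to $X$. One which
is a 4-cycle sends $4\delta-8\geq\delta$ edges. So there are at most
$|X|$ components of these two kinds. Every other component has at
least as many edges as vertices. The expression in
Theorem~\ref{squarefree} is therefore at least
$2|X|+(T-|X|)-|X|=T$. A subgraph with $T$ edges and maximum degree two
is a 2-factor.
\end{demo}

Fix such a 2-factor $J$ and split it into two perfect matchings $J_1$
and $J_2$. By Lemma~\ref{local}, the edges of $G$ between $C_{00}$ and
$C_{01}$ form a $\delta$-regular bipartite graph. Fix a perfect
matching of it, written as a bijection $\psi:C_{00}\to C_{01}$. Each
edge $xy\in J_1$ gives the path
\begin{equation}\label{segment}
\psi(x)',\ \psi(x),\ x,\ x',\ y',\ y,\ \psi(y),\ \psi(y)'
\end{equation}
of $G$, with labels $10,01,00,11,11,00,01,10$. These paths, again
called \textit{segments}, partition $C$. Their ends are the codewords
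of $C_{10}$.

For each cycle of $J$, the codewords $\psi(x)'$ with $x$ on this cycle
form a \textit{cell}. The cells partition $C_{10}$ into sets of even
size at least six. Put $P=P_{10}$. Given a set $Y$ of edges of
$G_{10}$, a \textit{$Y$-cluster} is the vertex set of a component of
the graph on $C_{10}$ formed by $Y$ and by complete graphs on the
cells.

\begin{prop}\label{clusters}
There is a matching $\Pi$ of $P$ with the following property. If
$n=15$, there are at most eight $\Pi$-clusters. If $n\geq31$, every
$\Pi$-cluster has at least $s=\frac34\,2^\delta$ elements.
\end{prop}

\begin{demo}
Let $m$ be the number of cells and let $E$ be the edge set of $P$. We
apply Theorem~\ref{AB} to $P$ with the constant weight $w=1/\delta$.

\medskip
\noindent Case 1: $n=15$. We may assume that $m>8$. Every nonempty
union $U$ of cells satisfies
\begin{equation}\label{fifteen}
\partial_P(U)\geq24-3|U|/8.
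\end{equation}
For $|U|=6$, Lemma~\ref{iso} gives $e_P(U)\leq7$, so
$\partial_P(U)\geq22$. For $8\leq|U|\leq64$, use the same lemma and
note that the concave function $u(6-\log u)+3u/8-24$ is nonnegative at
$u=8$ and at $u=64$. For $|U|>64$ there is nothing to prove.

Let $\M$ be the graphic matroid of the multigraph obtained from $P$ by
shrinking each cell to a vertex. If deleting $X\subseteq E$ leaves $c$
components, then $\rk(E\setminus X)=m-c$. Adding (\ref{fifteen}) over
these components, we get $2|X|\geq24c-3\cdot512/8$. So
$w(X)/2=|X|/12\geq c-8$, and (\ref{ABcond}) holds with $k=m-8$. An
independent matching with $m-8$ edges has eight clusters.

\medskip
\noindent Case 2: $n\geq31$, so $\delta\geq14$. Call a nonempty union
$U$ of cells \textit{weak} if $\partial_P(U)<4\delta$. The set
$C_{10}$ is weak. The concave function $u(\delta-\log u)$ is at least
$4\delta$ at $u=6$ and at $u=s$. So, by Lemma~\ref{iso}, every weak
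set has more than $s$ elements.

Choose a maximal family $W_1,\ldots,W_t$ of pairwise disjoint
inclusion-minimal weak sets. Then $t\geq1$, and every weak set meets
$W=W_1\cup\cdots\cup W_t$. For $1\leq i\leq t$, let $H_i$ be the
multigraph whose vertices are the cells in $W_i$ and whose edges are
the edges of $P$ inside $W_i$. Let $H_0$ be the multigraph formed by
all the other edges of $P$, whose vertices are the cells outside $W$
and one vertex representing $W$. Let $\M$ be the direct sum of the
graphic matroids of $H_0,\ldots,H_t$.

Let $X\subseteq E$, let $X_i$ be its part in $H_i$, and let $c_i$ be
the number of components of $H_i-X_i$. Then
$$\rk(E\setminus X)=m-t-\sum_{i=0}^t(c_i-1).$$
If $i\geq1$ and $c_i\geq2$, no component of $H_i-X_i$ is weak, by the
minimality of $W_i$. Hence
$2|X_i|\geq4\delta c_i-\partial_P(W_i)>4\delta(c_i-1)$. The $c_0-1$
components of $H_0-X_0$ which do not contain $W$ are not weak either,
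so $2|X_0|\geq4\delta(c_0-1)$. Therefore
$$w(X)/2=\frac{|X|}{2\delta}\geq\sum_{i=0}^t(c_i-1),$$
and (\ref{ABcond}) holds with $k=m-t$. An independent matching $\Pi$
of this size contains a spanning tree of each of $H_0,\ldots,H_t$.
Thus every $\Pi$-cluster contains one of the sets $W_i$.
\end{demo}

\subsection{The construction of a Hamiltonian cycle}

For $n\geq31$ we need a better estimate than Proposition~\ref{gap} for
the small subsets of $C_{10}$.

\begin{lemm}\label{smallsets}
Let $n\geq31$ and $s=\frac34\,2^\delta$. If $U\subseteq C_{10}$ and
$s/2\leq|U|\leq T-s/2$, then $\partial_{G_{10}}(U)>\Delta T/s$.
\end{lemm}

\begin{demo}
Passing to the complement, we may assume that $u=|U|\leq T/2$. Since
$n=2\delta+3$ and $\delta\geq14$, we have
$$s>2\Delta,\qquad s>8(n+1),\qquad
\frac Ts=\frac83\cdot\frac{2^\delta}{n+1}\geq2^{10}.$$
If $u\geq T/8$, Proposition~\ref{gap} gives
$\partial_{G_{10}}(U)\geq9T/16>\Delta T/s$.

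Let $u\leq T/8$. The balls of radius one in $\Sigma^\ell$ around the
words $x^*$, $x\in U$, are disjoint and contain $(\ell+1)u$ words in
total. Each ball spans $\ell$ edges of the Hamming graph. Two balls
whose centres are at distance three are joined by six edges. By
Lemma~\ref{iso},
$$2\ell u+12\,e_{G_{10}}(U)\leq(\ell+1)u\log\big((\ell+1)u\big).$$
We also have $\partial_{G_{10}}(U)=\Delta u-2e_{G_{10}}(U)$ and
$6\Delta+2\ell\geq(\ell+1)(\ell-2)$. As $T=2^\ell/(\ell+3)$, it
follows that
$$\partial_{G_{10}}(U)\geq\frac{\ell+1}6\,u\log\frac{2^{\ell-2}}{(\ell+1)u}
\geq\frac\Delta{n+1}\,u\log\frac T{4u}.$$
The last expression is concave in $u$. At $u=s/2$ it is at least
$\frac{27}8\Delta\,2^\delta/(n+1)$, and at $u=T/8$ it equals
$\Delta T/(8(n+1))$. Both numbers exceed $\Delta T/s$.
\end{demo}

\begin{prop}\label{link}
Let $\Pi$ be as in Proposition~\ref{clusters}. There is a perfect
matching $M$ of $G_{10}$ such that $C_{10}$ is a single
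$(\Pi\cup M)$-cluster.
\end{prop}

\begin{demo}
The graph $G_{10}$ is regular and bipartite, so it has perfect
matchings. Choose one, $M$, with the least number of
$(\Pi\cup M)$-clusters. Call these clusters \textit{blocks}, and
suppose that there are at least two. Let $k$ be the number of
$\Pi$-clusters. Choose a minimal $R\subseteq M$ such that the
$(\Pi\cup R)$-clusters are the blocks. A block formed by $j$ of the
$\Pi$-clusters contains $j-1$ edges of $R$ and at least $3j$ edges of
$M$. So $|R|\leq k-2$, and every block contains an edge of
$M\setminus R$.

Consider the digraph with vertex set $M\setminus R$ which has an arc
from $e$ to $f\neq e$ when the even end of $e$ is adjacent in $G_{10}$
to the odd end of $f$. A directed cycle gives an $M$-alternating
cycle. Exchanging edges along it yields another perfect matching which
contains $R$. If one of the new edges joined two blocks, this would
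contradict the choice of $M$. Hence every strong component of the
digraph lies within one block.

Order the strong components as $Z_1,\ldots,Z_p$ so that there is no
arc from $Z_i$ to $Z_j$ with $j>i$. Note that $p\geq2$. For
$0\leq i\leq p$, let $U_i$ consist of both ends of the edges in
$Z_1\cup\cdots\cup Z_i$, together with the odd ends of the edges in
$R$. All the neighbours of an even vertex of $U_i$ lie in $U_i$, and
$U_i$ has $|R|$ more odd vertices than even ones. Therefore
\begin{equation}\label{surplus}
\partial_{G_{10}}(U_i)=\Delta|R|.
\end{equation}

\noindent Case 1: $n=15$. Then $|R|\leq6$. The set $U_1$ contains an
even vertex and its $22$ neighbours. So it has at least $22$ odd
vertices and at least $16$ even ones. Its complement contains an odd
vertex and all its neighbours, so it also has at least $38$ elements.
By Proposition~\ref{gap},
$$\partial_{G_{10}}(U_1)\geq4\cdot38\cdot\frac{474}{512}>140>22\cdot6,$$
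which contradicts (\ref{surplus}).

\medskip
\noindent Case 2: $n\geq31$. Then $|R|<k\leq T/s$. By (\ref{surplus})
and Lemma~\ref{smallsets}, each $|U_i|$ is either less than $s/2$ or
greater than $T-s/2$. Moreover, $|U_0|=|R|\leq T/2\leq T-|R|=|U_p|$.
So $|U_i\setminus U_{i-1}|>T-s$ for some $i$. The set
$U_i\setminus U_{i-1}$ consists of the ends of the edges in $Z_i$, and
hence lies within one block. This is impossible, since another block
has at least $s$ elements.
\end{demo}

\begin{theo}\label{bin}
If $q=2$, then $C$ is Hamiltonian.
\end{theo}

\begin{demo}
Take $\Pi$ and $M$ from Propositions~\ref{clusters} and \ref{link}.
The segments (\ref{segment}) and the edges of $M$ form a 2-factor $F$
of $G$. It contains every edge joining a codeword to its partner, and
each of its cycles meets $C_{10}$. By Proposition~\ref{squares}, each
edge $xy\in J_2\cup\Pi$ gives a switch $\{xx',yy'\}$ of $F$. These
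switches are edge-disjoint, because $J_2$ is a matching on $C_{00}$
and $\Pi$ is a matching on $C_{10}$.

The switches given by $J_2$ link together all the segments whose ends
lie in the same cell. The ends of an edge of $M$ lie on the same cycle
of $F$, and the cycles through the ends of an edge of $\Pi$ are linked
by a switch. Since $C_{10}$ is a single $(\Pi\cup M)$-cluster,
Lemma~\ref{glue} applies.
\end{demo}

Proposition~\ref{short} and Theorems~\ref{qary} and \ref{bin} cover
all the possible parameters. Together they give the following result.

\begin{theo}\label{main}
For all $q\geq2$ and all $n$, every 1-perfect code in $\Sigma^n$ with
more than two codewords has a Hamiltonian minimum distance graph.
\end{theo}

\begin{coro}
Every extended binary 1-perfect code of length at least $8$ is
Hamiltonian. If $q$ is a prime power and $e\geq1$, every $q$-ary
perfect $e$-error-correcting code with more than two codewords is
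Hamiltonian.
\end{coro}

\begin{demo}
Adding a parity check turns distance three into distance four, which
gives the first claim. For the second one, only $e\geq2$ remains. Then
the code is equivalent to one of the two Golay codes
\cite[Chapters 6 and 20]{MS77}. Each of them has a basis of words of
minimum weight, so its minimum distance graph has a Hamming graph as a
spanning subgraph.
\end{demo}

\section{Conclusions}

The Hamiltonian cycles found in \cite{Rom09,Rom12,Rom17} for particular
perfect codes do not depend on the way those codes were built. Every
1-perfect code with more than two codewords has one, and hence a cyclic
Gray code with steps of size three. The proof uses only the partition
of the space into balls. In particular, it applies to perfect codes
over alphabets whose size is not a prime power, should such codes
exist.

Some stronger questions are not answered here. One may ask whether any
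two codewords, of different parity if $q=2$, are the ends of a
Hamiltonian path. One may also ask how many edge-disjoint Hamiltonian
cycles every perfect code has. The binary codes of \cite{Rom17} have at
least $7(n+1)/16$ of them, whereas the degree of the graph allows up to
$n(n-1)/12$.

\end{document}
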